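\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmm}{Theorem}
\newtheorem*{qst}{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hess}{\nabla^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\Topt}{T^{\mathrm{opt}}}
\newcommand{\Tflow}{T^{\mathrm{flow}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal log-Hessian and transport bounds\\ for log-Lipschitz perturbations}
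\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu=e^{-(V+H)}$ be a probability density on $\R^d$, with $V$ $\alpha$-convex and $H$
$L$-Lipschitz. We find the optimal log-Hessian estimate for the heat flow started at $\mu$, and
the exact time after which log-concavity is guaranteed. We prove that both the heat-flow map and
the Brenier map from the standard Gaussian to $\mu$ are Lipschitz with constant
$\frac{2}{\sqrt\alpha}\Phi(L/\sqrt\alpha)\,e^{L^2/(2\alpha)}$, where $\Phi$ is the normal
distribution function, and that no construction of transport maps can do better. These results
come from a comparison with a one-dimensional model, valid for a large class of moduli of
convexity. Finally, we show that the bound for the Brenier map fails, by an unbounded factor, for
every anisotropic Gaussian source, although the exponent $L^2/(2\alpha)$ persists.
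\end{abstract}

\section{Introduction}

Let $d\ge1$, $\alpha\in\R$ and $L\ge0$. We denote by $\cP(\alpha,L)$ the set of probability
densities $\mu=e^{-(V+H)}$ on $\R^d$ such that $V\colon\R^d\to\R\cup\{+\infty\}$ is
$\alpha$-convex (that is, $V-\frac\alpha2|\cdot|^2$ is convex) and $H\colon\R^d\to\R$ is
$L$-Lipschitz. We write $\gamma_t$ for the centred Gaussian density with covariance $tI_d$, and
$\gamma=\gamma_1$. Thus $\mu*\gamma_t$ solves the heat equation $\partial_tf=\frac12\Delta f$ with
initial datum $\mu$. The standard normal density and distribution function on $\R$ are $\phi$ and
$\Phi$.

Two maps pushing $\gamma$ forward to $\mu$ will be considered: the \emph{Brenier map} $\Topt$, which
is the only one that is the gradient of a convex function \cite{McC}, and the \emph{heat-flow map}
$\Tflow$ of Kim and Milman \cite{KM}. For $L=0$ and $\alpha>0$, both are
$\alpha^{-1/2}$-Lipschitz \cite{Caf,KM}. For $L>0$, Brigati and Pedrotti proved the following,
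improving on \cite{FMS}. Throughout, we set
\[
 \ell=\frac{L}{\sqrt\alpha},\qquad \ell_t=L\sqrt{\frac{t}{1+\alpha t}} .
\]

\begin{thmm}[\cite{BP}, Theorems 1.3 and 1.4]
Let $\mu\in\cP(\alpha,L)$. If $t>0$ and $1+\alpha t>0$, then
\[
 -\hess\log(\mu*\gamma_t)\succcurlyeq\frac1t\Big(1-\frac{(1+\ell_t)^2}{1+\alpha t}\Big)I_d .
\]
If $\alpha>0$, then $\mu*\gamma_t$ is log-concave for $t\ge(L/\alpha+1/\sqrt\alpha)^2$, and
$\Lip(\Tflow)\le\alpha^{-1/2}e^{\ell^2/2+2\ell}$.
\end{thmm}

\begin{qst}
What are the best constants in these estimates? Does the Brenier map obey the same bound as the
heat-flow map?
\end{qst}

The answers involve the two functions
\begin{equation}\label{eq:Lv}
 \Lambda(s)=\int_\R e^{s|x|}\phi(x)\,dx=2\Phi(s)e^{s^2/2},\qquad
 v(s)=\frac{\Lambda''(s)}{\Lambda(s)}=1+s^2+s\,\frac{\phi(s)}{\Phi(s)} .
\end{equation}

\subsection{The exact time of log-concavity}

\begin{thm}\label{thm:hess}
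Let $\mu\in\cP(\alpha,L)$, $t>0$ and $1+\alpha t>0$. Then
\begin{equation}\label{eq:hess}
 -\hess\log(\mu*\gamma_t)\succcurlyeq\frac1t\Big(1-\frac{v(\ell_t)}{1+\alpha t}\Big)I_d ,
\end{equation}
and the right-hand side is optimal for all $d,\alpha,L,t$. If $\alpha,L>0$, the equation
$v(\ell_t)=1+\alpha t$ has a unique root $t_*>0$, and $t_*<L^2/\alpha^2$. The density
$\mu*\gamma_t$ is log-concave for every $\mu\in\cP(\alpha,L)$ if and only if $t\ge t_*$.
\end{thm}

\subsection{Optimal Lipschitz transport maps}

A dimension-free Lipschitz bound for $\Topt$ was conjectured by Fathi, Mikulincer and Shenfeld
\cite{FMS}, who also observed that a factor $e^{\ell^2/2}$ is unavoidable for any map. Gozlan and
Sylvestre \cite{GS} obtained a bound at large distances. The conjecture was recently proved by
Gw\'o\'zd\'z \cite{G2}, with the constant
\begin{equation}\label{eq:gw}
 \alpha^{-1/2}\exp\big(4\ell^2+\log\ell+O(1)\big),\qquad \ell\to\infty .
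\end{equation}
Our main result gives the exact constant, which is the same for the two maps.

\begin{thm}\label{thm:lip}
Let $\alpha>0$ and $\mu\in\cP(\alpha,L)$. Then $\Tflow$ and $\Topt$ are Lipschitz with constant
\[
 \frac{\Lambda(\ell)}{\sqrt\alpha}
 =\frac{2}{\sqrt\alpha}\,\Phi\Big(\frac L{\sqrt\alpha}\Big)\exp\Big(\frac{L^2}{2\alpha}\Big).
\]
For $\mu_*(y)\propto\exp(-\frac\alpha2|y|^2+L|y_1|)$, no map $T$ with $T\#\gamma=\mu_*$ has a smaller
Lipschitz constant.
\end{thm}

Thus the factor $e^{2\ell}$ of \cite{BP} is replaced by $2\Phi(\ell)<2$, and the exponent $4\ell^2$ in
\eqref{eq:gw} by $\ell^2/2$.

\subsection{A comparison principle}

The proofs do not use the splitting $V+H$, but only a modulus of convexity of the potential. We
call \emph{profile} a function $w\in C^2([0,R))$, with $0<R\le\infty$, such that
\[
 w(0)=0,\qquad w'(0)\le0,\qquad w''\text{ is non-decreasing},\qquad \int_0^Re^{-w}<\infty .
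\]
A probability density $\mu=e^{-W}\one_\Omega$ is \emph{$w$-log-concave} if $\Omega$ is open and convex
with diameter at most $2R$, $W$ is continuous on $\Omega$, and, for all $y\in\Omega$ and
$e\in\mathbb S^{d-1}$,
\begin{equation}\label{eq:wconv}
 r\mapsto W(y+re)+W(y-re)-2w(r)\ \text{ is non-decreasing on }\{r\ge0: y\pm re\in\Omega\}.
\end{equation}
For smooth $W$, this reads $\scal{\nabla W(y+re)-\nabla W(y-re),e}\ge2w'(r)$. The \emph{model} is the
probability density $m_w(y)\propto e^{-w(|y|)}$ on $(-R,R)$. Let $\tau$ be the increasing map with
$\tau\#\phi=m_w$, and let
\[
 \Lambda_w=\frac{\phi(0)}{m_w(0)}=\sqrt{\frac2\pi}\int_0^Re^{-w(r)}\,dr .
\]

\begin{thm}\label{thm:comp}
Let $w$ be a profile and let $\mu$ be $w$-log-concave on $\R^d$. Then:
\begin{enumerate}
\item[(i)] $|\Topt(x)-\Topt(x')|\le2\tau(|x-x'|/2)\le\Lambda_w|x-x'|$ for all $x,x'\in\R^d$;
\item[(ii)] $\Var_\mu(f)\le\int y^2m_w(y)\,dy$ for every $1$-Lipschitz $f\colon\R^d\to\R$;
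\item[(iii)] $\hess\log(\mu*\gamma_t)\preccurlyeq(\log(m_w*\gamma_t))''(0)\,I_d$ for all $t>0$;
\item[(iv)] $\Tflow$ is $\Lambda_w$-Lipschitz.
\end{enumerate}
The model $m_w$ is itself $w$-log-concave, and for it all four bounds are attained.
\end{thm}

Part (i) is proved by a two-point maximum principle for the inverse map, in the tradition of Andrews
and Clutterbuck \cite{AC}. This method was introduced for Brenier maps by Gw\'o\'zd\'z \cite{G1}, who
obtained the sharp constant $\Lambda_w$ for quadratic $w$ and $R<\infty$. Here it is extended to all
profiles, including those with $w'(0)<0$, for which $W$ need not be semiconvex. We then deduce
(ii)--(iv) from (i), so that the optimal bound for the Brenier map implies the one for the heat-flow
map. The passage from covariances to $\Tflow$ follows \cite{MS,BP}. For regular data, (iii) can also be
approached through the parabolic comparison principles for moduli of convexity in \cite{AC,CCE}.

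\subsection{Other source measures}

Caffarelli's theorem holds with the same constant for any source $\nu=e^{-U}$ with
$\hess U\preccurlyeq I_d$. By composition, \emph{some} map from such a $\nu$ to $\mu$ has the Lipschitz
constant of Theorem~\ref{thm:lip}. One would expect the Brenier map to have it too. This is false,
already for Gaussian $\nu$, but the exponent remains correct for log-concave $\nu$.

\begin{thm}\label{thm:source}
\begin{enumerate}
\item[(a)] Let $\nu=e^{-U}$ be a smooth probability density with
$0\preccurlyeq\hess U\preccurlyeq I_d$, and let $\mu\in\cP(\alpha,L)$ with $\alpha>0$. The Brenier map
from $\nu$ to $\mu$ is Lipschitz with constant
$\alpha^{-1/2}\big(1+2\sqrt\pi\,\ell\,e^{\ell^2}\big)^{1/2}$.
\item[(b)] Let $\nu$ be a Gaussian density on $\R^d$ whose covariance is not a multiple of $I_d$. Let
$\mathcal L_\nu(L)$ be the supremum of the Lipschitz constants of the Brenier maps from $\nu$ to the
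probability densities $e^{-H}\gamma$ with $\Lip(H)\le L$. Then
\[
 \lim_{L\to\infty}e^{-L^2/2}\,\mathcal L_\nu(L)=+\infty .
\]
\end{enumerate}
\end{thm}

Part (a) adapts the treatment of log-concave sources in \cite{G1}. We do not determine the rate of
divergence in (b), which is $O(\sqrt L)$ by (a). For sources that are not log-concave, we do not
improve on \cite{G2}.

\subsection{Structure of the paper}

Theorem~\ref{thm:comp} is proved in Section~\ref{sec:comp}. In Section~\ref{sec:lip} we derive
Theorems~\ref{thm:hess}, \ref{thm:lip} and \ref{thm:source}(a), and give two more examples of
profiles. Section~\ref{sec:neg} contains the construction behind Theorem~\ref{thm:source}(b).

\section{Comparison with the model: proof of Theorem \ref{thm:comp}}\label{sec:comp}

\begin{lem}\label{lem:model}
The density $m_w$ is $w$-log-concave. The map $\tau$ is odd, it is concave on $[0,\infty)$, and
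$\tau'(0)=\Lambda_w$.
\end{lem}

\begin{proof}
By symmetry, it suffices to check \eqref{eq:wconv} for $y\ge0$. Recall that $w'$ is convex and
$w'(0)\le0$. For $r>y$ we have $w'(r+y)+w'(r-y)\ge2w'(r)$. For $r<y$ we have
$w'(y+r)-w'(y-r)\ge w'(2r)-w'(0)\ge2w'(r)$. This proves the first claim.

The map $\tau$ is odd since $m_w$ is even, and $\tau'=\Lambda_w\exp(w(\tau)-x^2/2)$ on $[0,\infty)$.
Hence $j=\tau''/\tau'=w'(\tau)\tau'-x$ satisfies
\[
 j(0)\le0,\qquad j'=w''(\tau)\tau'^2-1+(j+x)j .
\]
Suppose that $j>0$ on a maximal interval $(a,b)$. Then $j(a)=0\le j'(a)$, so $w''(\tau)\tau'^2\ge1$ at
$a$. This inequality persists on $(a,b)$, where both factors are non-decreasing. Therefore $j'\ge j^2$
on $(a,b)$. This forces both $b=\infty$ and the blow-up of $j$ at a finite point, a contradiction.
\end{proof}

\paragraph{The Brenier map.}
We use the following case of the regularity theorem of Cordero-Erausquin and Figalli \cite{CF}, which
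is elementary for $d=1$.
\begin{itemize}
\item[(R)] Let $\Omega$ be $\R^d$ or a bounded open convex set. Let $\nu$ and $\mu$ be probability
densities on $\R^d$ and $\Omega$ respectively, bounded away from $0$ and $\infty$ on bounded sets, and
locally $C^{k,\beta}$ with $k\ge0$, $0<\beta<1$. Then the Brenier map from $\nu$ to $\mu$ is a $C^{k+1}$
diffeomorphism of $\R^d$ onto $\Omega$.
\end{itemize}
In the next proof, the two-point function and the use of a reflection adapted to the inverse Hessians
are as in \cite{G1}.

\begin{prop}\label{prop:two}
Let $\mu$ be $w$-log-concave, and let $S\colon[0,R)\to[0,\infty)$ be a convex $C^2$ bijection with
$S'>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\nu=\gamma$ and $S''/S'+w'=SS'$;
\item[(b)] $\nu$ is as in Theorem~\ref{thm:source}(a) and $S''/S'+w'=rS'^2$.
\end{enumerate}
Then the Brenier map $T$ from $\nu$ to $\mu$ satisfies
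\begin{equation}\label{eq:mod}
 |T(x)-T(x')|\le2S^{-1}(|x-x'|/2)\le|x-x'|/S'(0).
\end{equation}
\end{prop}

\begin{proof}
The second inequality follows from the convexity of $S$. Write $\nu=e^{-U}$ in both cases.

\emph{Step 1: reduction.} Exhaust $\Omega$ by bounded, strictly convex open sets $\Omega_n$ with
$\overline{\Omega}_n\subset\Omega$. Let $W_n$ be a mollification of $W$ with $|W_n-W|\le1/n$ on
$\Omega_n$. Condition \eqref{eq:wconv} is preserved by averaging translates. Hence the densities
$\mu_n\propto e^{-W_n}\one_{\Omega_n}$ are $w$-log-concave, and they converge to $\mu$ in $L^1$. Suppose
that their Brenier maps $T_n$ satisfy \eqref{eq:mod}. Then $T_n(0)$ is bounded, by tightness, and a
subsequence of $(T_n)$ converges locally uniformly. The limit satisfies \eqref{eq:mod}, pushes $\nu$ to
$\mu$, and is the gradient of a convex function, so it is $T$.

We may therefore assume that $\Omega$ is bounded and strictly convex, with diameter less than $2R$, and
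that $W$ is smooth near $\overline\Omega$. By (R), $T^{-1}=\nabla\psi$ with $\psi$ smooth,
$\hess\psi\succ0$, $|\nabla\psi|\to\infty$ at $\partial\Omega$, and
\begin{equation}\label{eq:MA}
 \log\det\hess\psi=U(\nabla\psi)-W .
\end{equation}
For $y\ne y'$ in $\Omega$, write $z=y-y'=2re$ with $|e|=1$ and $r>0$, and set
\[
 p=\nabla\psi(y)-\nabla\psi(y'),\qquad Q(y,y')=\tfrac12\scal{p,e}-S(r).
\]
It suffices to show that $Q\ge0$. Since $Q\ge-S(r)$, it is bounded below. Suppose that
$\inf Q=-\eps<0$.

\emph{Step 2: the infimum is attained.} Take a convergent minimising sequence $(y_n,y_n')$. The two
limits are distinct, because $Q\ge-S(r)$ and $S(0)=0$. By strict convexity of $\Omega$, there is
$\delta>0$ such that the balls of radius $\delta$ around the midpoints $c_n$ lie in a fixed compact
subset of $\Omega$. For $c$ in such a ball,
$\scal{\nabla\psi(y_n),y_n-c}\ge\scal{\nabla\psi(c),y_n-c}\ge-C$. Optimising over $c$ gives
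$\scal{\nabla\psi(y_n),y_n-c_n}\ge\delta|\nabla\psi(y_n)|-C$, and likewise for $y_n'$. Adding,
\[
 r_n\scal{p_n,e_n}\ge\delta\big(|\nabla\psi(y_n)|+|\nabla\psi(y_n')|\big)-2C .
\]
The left-hand side is bounded, so neither point tends to $\partial\Omega$.

\emph{Step 3: optimality conditions.} Put $\sigma=S-\eps$ and $g(z)=2|z|\,\sigma(|z|/2)$. The function
$\scal{p,z}-g(z)$ is non-negative, and vanishes at a minimiser $(y,y')$ of $Q$. At this point
$\scal{p,e}=2\sigma\ge0$, and
\[
 \nabla g=2(\sigma+rS')\,e,\qquad
 \hess g=(2S'+rS'')\,e\otimes e+\frac{\sigma+rS'}{r}\,(I_d-e\otimes e)\succcurlyeq0 ,
\]
where $\sigma,S',S''$ are evaluated at $r$. Let $A=\hess\psi(y)$ and $A'=\hess\psi(y')$. The first-order
conditions give
\begin{equation}\label{eq:first}
 Az=A'z=\nabla g-p,\qquad\text{hence}\qquad\scal{Ae,e}=S' .
\end{equation}
The second-order condition in the direction $(\xi,\xi')$ is
\begin{equation}\label{eq:second}
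 \nabla^3\psi(y)[z,\xi,\xi]-\nabla^3\psi(y')[z,\xi',\xi']
 \ge\hess g[\xi-\xi',\xi-\xi']-2\scal{A\xi-A'\xi',\xi-\xi'} .
\end{equation}
Choose an $A$-orthonormal basis $\xi_1,\dots,\xi_d$ with $A'\xi_i=\lambda_iA\xi_i$, $\lambda_i>0$. By
\eqref{eq:first}, we can take $\xi_1=e/\sqrt{S'}$ and $\lambda_1=1$. Set $\xi_1'=-\xi_1$, and
$\xi_i'=\lambda_i^{-1/2}\xi_i$ for $i\ge2$. Then $\sum\xi_i\otimes\xi_i=A^{-1}$ and
$\sum\xi_i'\otimes\xi_i'=A'^{-1}$. For $(\xi_1,\xi_1')$, the right-hand side of \eqref{eq:second} equals
$4(2S'+rS'')/S'-8=4rS''/S'$. For $i\ge2$ it is non-negative, since
\[
 \scal{A\xi_i-A'\xi_i',\xi_i-\xi_i'}=(1-\lambda_i^{1/2})(1-\lambda_i^{-1/2})\le0 .
\]
Summing over $i$, we obtain
\[
 \scal{\nabla\log\det\hess\psi(y)-\nabla\log\det\hess\psi(y'),z}\ge4rS''/S' .
\]

\emph{Step 4: conclusion.} Let $x=\nabla\psi(y)$ and $x'=\nabla\psi(y')$. We insert \eqref{eq:MA} in the
last inequality, and use \eqref{eq:first} and $\scal{\nabla W(y)-\nabla W(y'),z}\ge4rw'$. This yields
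\[
 4r\,(S''/S'+w')\le\scal{\nabla U(x)-\nabla U(x'),\nabla g-p}.
\]
In case (a), the right-hand side is
\[
 \scal{p,\nabla g}-|p|^2\le4\sigma(\sigma+rS')-4\sigma^2=4r\sigma S'<4rSS' .
\]
In case (b), $\nabla U(x)-\nabla U(x')=Mp$ for a symmetric matrix $0\preccurlyeq M\preccurlyeq I_d$. Since
$0\le\sigma<S\le rS'$, the right-hand side is
\[
 \scal{Mp,\nabla g-p}\le\tfrac14\scal{M\nabla g,\nabla g}\le(\sigma+rS')^2<4r^2S'^2 .
\]
In both cases this contradicts the equation satisfied by $S$.
\end{proof}

\paragraph{From moduli of continuity to variances.}
The next lemma turns (i) into a variance bound with no loss. Its proof pairs the two endpoints of a
level set, as is done for weighted P\'olya--Szeg\H{o} inequalities \cite{Bro}. We use the Gaussian
isoperimetric inequality \cite{Bor}: if $\gamma(E)\ge\Phi(x)$, then the closed $\delta$-neighbourhood of
$E$ has measure at least $\Phi(x+\delta)$.

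\begin{lem}\label{lem:var}
If $f\colon\R^d\to\R$ satisfies $|f(x)-f(x')|\le2\tau(|x-x'|/2)$ for all $x,x'$, then
$\Var_\gamma(f)\le\int_\R\tau^2\phi$.
\end{lem}

\begin{proof}
We may assume that $f$ is centred and not constant. The non-decreasing function
$f^*(x)=\inf\{c:\gamma(f\le c)\ge\Phi(x)\}$ has the same law under $\phi$ as $f$ under $\gamma$.
Isoperimetry, applied to $\{f\le f^*(x')\}$, gives
\begin{equation}\label{eq:rearr}
 f^*(x)-f^*(x')\le2\tau\big((x-x')/2\big)\qquad\text{for }x'<x .
\end{equation}
In particular $f^*$ is continuous. The function $N(x)=\int_x^\infty f^*\phi$ vanishes at $\pm\infty$,
increases where $f^*<0$, and decreases where $f^*>0$. So, for $0<s<s_0=\max N$, the equation $N=s$ has
exactly two roots $x_-(s)<x_+(s)$, and they are $C^1$ in $s$. Put $a=f^*(x_+)>0$, $b=-f^*(x_-)>0$ and
$\varrho=(x_+-x_-)/2$. Then
\[
 \Var_\gamma(f)=\int_0^{s_0}(a+b)\,ds,\qquad -2\varrho'=\frac1{a\,\phi(x_+)}+\frac1{b\,\phi(x_-)} .
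\]
By Cauchy--Schwarz, and because $\phi^{-1/2}$ is even and convex,
\[
 2(a+b)|\varrho'|\ge\big(\phi(x_+)^{-1/2}+\phi(x_-)^{-1/2}\big)^2\ge\frac4{\phi(\varrho)} .
\]
Together with \eqref{eq:rearr}, this gives
$a+b\le\frac12(a+b)^2\phi(\varrho)|\varrho'|\le2\tau(\varrho)^2\phi(\varrho)|\varrho'|$. Since $\varrho$
is positive and decreasing, integration in $s$ yields $\Var_\gamma(f)\le2\int_0^\infty\tau^2\phi$.
\end{proof}

\paragraph{The heat flow.}
Let $\mu_{z,t}$ be the probability measure proportional to $\gamma_t(\cdot-z)\,\mu$. Differentiation under
the integral sign gives the classical identity
\begin{equation}\label{eq:cov}
 \hess\log(\mu*\gamma_t)(z)=-\frac1tI_d+\frac1{t^2}\Cov(\mu_{z,t}).
\end{equation}
Let $(Q_s)$ be the Ornstein--Uhlenbeck semigroup, with generator $\Delta-x\cdot\nabla$. The map $\Tflow$ is
obtained by inverting the flow of the field $-\nabla\log Q_s(\mu/\gamma)$ between the times $1/n$ and $n$,
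and letting $n\to\infty$ along a subsequence. We need the following fact; see \cite[Lemma 3.1]{BP}, which
is based on \cite{MS}.
\begin{itemize}
\item[(F)] Let $\mu$ have a finite second moment. Suppose that
$\theta_s^-I_d\preccurlyeq\hess\log Q_s(\mu/\gamma)\preccurlyeq\theta_sI_d$, with $\theta^-,\theta$ locally
bounded on $(0,\infty)$, and that $K=\limsup_n\int_{1/n}^n\theta_s\,ds$ is finite. Then $\Tflow$ exists,
pushes $\gamma$ to $\mu$, and is $e^K$-Lipschitz.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
(i) By Lemma~\ref{lem:model}, $S=\tau^{-1}$ is convex on $[0,R)$, with $S'(0)=1/\Lambda_w$. The logarithmic
derivative of $\phi(S)S'=m_w$ is $S''/S'+w'=SS'$. Hence Proposition~\ref{prop:two}(a) applies.

(ii) Apply Lemma~\ref{lem:var} to $f\circ\Topt$.

(iii) The function $w_t=w+r^2/(2t)$ is a profile, with model $(m_w)_{0,t}$, and $\mu_{z,t}$ is
$w_t$-log-concave for every $z$. Apply (ii) to linear functions, and use \eqref{eq:cov} for $\mu$ and for
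$m_w$.

(iv) By (i), $\mu$ has a finite second moment. With $t=e^{2s}-1$, we have
\begin{equation}\label{eq:OU}
 Q_s(\mu/\gamma)(x)=e^{ds}\,(\mu*\gamma_t)(e^sx)/\gamma(x).
\end{equation}
Let $h_s=Q_s(m_w/\phi)$, in dimension one. By \eqref{eq:cov} and (iii), the bounds in (F) hold with
$\theta_s^-=-1/t$ and $\theta_s=(\log h_s)''(0)$. Since $h_s$ is even and $\partial_sh_s=h_s''-xh_s'$, we have
$\theta_s=\partial_s\log h_s(0)$. By \eqref{eq:OU}, $h_s(0)=\sqrt{2\pi(1+t)}\,(m_w*\gamma_t)(0)$. This tends
to $1/\Lambda_w$ as $s\to0$, and to $1$ as $s\to\infty$. Hence $K=\log\Lambda_w$.

For $\mu=m_w$, equality holds in the first bound of (i) for $x'=-x$, in (ii) for $f(y)=y$, and in (iii) at
the origin. Finally, let $f\colon\R^d\to\R$ be any Lipschitz function with $f\#\gamma=m_w$. Isoperimetry,
applied to $\{f\le0\}$, gives $\int_0^{\delta\Lip(f)}m_w\ge\Phi(\delta)-\frac12$. Letting $\delta\to0$, we find
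\begin{equation}\label{eq:lower}
 \Lip(f)\ge\Lambda_w .
\end{equation}
So the constant $\Lambda_w$ is attained in (i) and (iv).
\end{proof}

\section{Log-Lipschitz perturbations: proof of Theorems \ref{thm:hess}, \ref{thm:lip} and
\ref{thm:source}(a)}\label{sec:lip}

Let $\alpha>0$ and $\mu\in\cP(\alpha,L)$, and let $\Omega$ be the interior of $\{V<\infty\}$. The function
$V(y+re)+V(y-re)-\alpha r^2$ is even and convex in $r$, hence non-decreasing for $r\ge0$. The function
$H(y+re)+H(y-re)+2Lr$ is also non-decreasing. Thus $\mu$ is $w$-log-concave for $R=\infty$ and
$w(r)=\frac\alpha2r^2-Lr$. By \eqref{eq:Lv},
\begin{equation}\label{eq:values}
 \Lambda_w=\frac{\Lambda(\ell)}{\sqrt\alpha},\qquad\int y^2m_w(y)\,dy=\frac{v(\ell)}\alpha .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
The upper bounds follow from Theorem~\ref{thm:comp}(i), (iv) and \eqref{eq:values}. The first marginal of
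$\mu_*$ is $m_w$, so \eqref{eq:lower} applies to the first component of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hess}]
We have $\mu_{z,t}\in\cP(\alpha+1/t,L)$, with $\alpha+1/t>0$. By Theorem~\ref{thm:comp}(ii) and
\eqref{eq:values},
\[
 \Cov(\mu_{z,t})\preccurlyeq\frac{t\,v(\ell_t)}{1+\alpha t}\,I_d ,
\]
and \eqref{eq:hess} follows from \eqref{eq:cov}. If $\alpha>0$, equality holds for $\mu_*$ at $z=0$, in the
direction $e_1$. If $\alpha\le0$, equality is approached as $n\to\infty$ by the density proportional to
$e^{-\alpha y_1^2/2+L|y_1|}\one_{|y_1|<n}$ times a standard Gaussian in the other variables.

Let now $\alpha,L>0$. The right-hand side of \eqref{eq:hess} is non-negative exactly when
\[
 \frac{v(\ell_t)-1}t=\frac{L^2}{1+\alpha t}+\frac L{\sqrt{t(1+\alpha t)}}\,\frac{\phi(\ell_t)}{\Phi(\ell_t)}
\]
is at most $\alpha$. This quantity decreases strictly from $+\infty$ to $0$, which gives the existence and
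the characterisation of $t_*$. At $t=L^2/\alpha^2$, put $k=L^2/\alpha$, so that $\ell_t^2=k^2/(1+k)$. The
quantity above is less than $\alpha$ if and only if $(\phi/\Phi)^2(\ell_t)<1/(1+k)$. This holds because
\[
 \frac{\phi(\ell_t)^2}{\Phi(\ell_t)^2}\le\frac2\pi\,\frac1{1+\ell_t^2}=\frac2\pi\,\frac{1+k}{1+k+k^2}
 \le\frac8{3\pi}\,\frac1{1+k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:source}(a)]
By scaling, assume $\alpha=1$. The function
\[
 h(r)=2e^{2w(r)}\int_r^\infty se^{-2w(s)}\,ds=1+2L\int_0^\infty e^{-s^2-2s(r-L)}\,ds
\]
is non-increasing and solves $h'=2w'h-2r$. Hence $S(r)=\int_0^rh^{-1/2}$ satisfies the assumptions of
Proposition~\ref{prop:two}(b), and $S'(0)^{-2}=h(0)\le1+2\sqrt\pi Le^{L^2}$.
\end{proof}

\subsection{Further profiles}

\begin{ex}
Let $\mu=e^{-V}$ with $V$ $\kappa$-convex, $\kappa\in\R$, and let the support of $\mu$ have diameter $D$. We
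can take $w=\kappa r^2/2$ and $R=D/2$, so both maps are Lipschitz with constant
$(2\pi)^{-1/2}\int_{-D/2}^{D/2}e^{-\kappa r^2/2}\,dr$. For $\Topt$ this is the result of \cite{G1}. For $\Tflow$
it sharpens \cite[Theorem 1]{MS}: when $\kappa=0$, the constant $\sqrt e\,D/2$ becomes $D/\sqrt{2\pi}$.
\end{ex}

\begin{ex}
Let $\mu=e^{-W}=\eta*\gamma$, where the support of the probability measure $\eta$ has diameter at most $2b$.
Fix $y$ and $e$, and translate so that $|\scal{x,e}|\le b$ on this support. Then
$\partial_eW(y+re)=\scal{y,e}+r-n(r)$, where $n(r)$ is the mean of $\scal{x,e}$ under $\eta_{y+re,1}$. The
derivative $n'$ is the corresponding variance, so $n'\le b^2-n^2$, and therefore
$n(r)-n(-r)\le2b\tanh(br)$. Thus we can take $w=r^2/2-\log\cosh(br)$, and $\Topt$ is $e^{b^2/2}$-Lipschitz,
which is optimal. For $\Tflow$, compare \cite[Theorem 2]{MS}.
\end{ex}

\section{The negative result: proof of Theorem \ref{thm:source}(b)}\label{sec:neg}

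We first describe the idea. The target consists of two bumps near $\pm Le_1$, which receive the half-planes
$\{\pm x_1>0\}$. The stretching across the line $\{x_1=0\}$ is of order $e^{L^2/2}$ times the geometric mean
of two decay rates of $\nu$, one on each side. The shapes of the bumps determine the directions in which
these rates are measured. On the right we use horizontal lines, along which a correlated Gaussian decays
arbitrarily fast when $x_2$ is large. On the left we use oblique lines, along which the rate is of order one.

\begin{proof}[Proof of Theorem \ref{thm:source}(b)]
By taking products, we may assume $d=2$. After an isometry, and a dilation of $\nu$ which multiplies
$\mathcal L_\nu$ by a constant, we have
\[
 \nu(x)=\phi(x_1)\,\rho(x_2+\theta x_1),\qquad\theta>0,
\]
where $\rho(\zeta)\propto e^{-k\zeta^2/2}$ is a probability density. Let $\nu^\pm=2\nu\one_{\pm x_1>0}$. Fix
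$B\ge1$. We shall prove that
\begin{equation}\label{eq:goal}
 \liminf_{L\to\infty}e^{-L^2/2}\mathcal L_\nu(L)\ge\tfrac14\phi(0)\sqrt B .
\end{equation}
The construction has a small parameter $\eps>0$, which is fixed before letting $L\to\infty$. The constants
$c,C>0$ may depend on $\nu$ and $B$, but not on $\eps$ or $L$.

\smallskip
\emph{Step 1: explicit maps on the half-planes.} For $b\ge0$, let
$K_b=2\int_0^\infty e^{-bs}\phi(s)\,ds$, so that $K_B\le1/B$. Let $\tau_b\colon(0,\infty)\to\R$ be the
increasing map pushing $2K_b^{-1}e^{-bs}\phi(s)$ to $\phi$. By Theorem~\ref{thm:lip} with $L=0$, its inverse is
$1$-Lipschitz, so $\tau_b'\ge1$. We define convex functions $u^\pm$ on $\{\pm x_1>0\}$, and write
$\mu^\pm=\nabla u^\pm\#\nu^\pm=f^\pm\gamma$.

On the left, let $F$ be the distribution function of $\rho$, and set
\[
 u^-(x)=\int_0^{-x_1}\tau_0+\eps\int_0^{x_2+\theta x_1}F,\qquad\text{so that}\qquad
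 f^-(y)=\frac{\phi(y_1-\theta y_2)}{\eps\,\phi(y_1)\phi(y_2)}\,\one_{0<y_2<\eps}.
\]
Then $f^-$ is non-decreasing in $y_1$. For small $\eps$, we have $f^-\le M^-:=5/\eps$ on
$\{y_1\le\log(1/\eps)\}$.

On the right, define $a>1$ by $k\theta(a-1)/2=B+2\theta$. Let $\kappa$ be smooth and non-increasing, equal to
$1$ on $(-\infty,a]$ and to $0$ on $[a+1,\infty)$, with $|\kappa'|\le2$. Let
$\lambda(\zeta)=\theta\kappa(\zeta+1)$, and note that $(\theta-\lambda(\zeta))\zeta\ge0$. Choose $N\ge1$ with
$N\int_{\{\lambda<\theta/2\}}\lambda\rho\ge B+2\theta$, and put
\[
 n=\eps+N\kappa,\qquad Y(\zeta)=-\int_\zeta^\infty n\rho,\qquad\sigma(\zeta)=\int_\zeta^\infty\lambda n\rho .
\]
We have $|Y|\le n\le C$ and $0\le\sigma\le C$. Define
\[
 u^+(x)=\int_0^{x_1}\tau_B+\sup_{\zeta\in\R}\Big\{x_2Y(\zeta)-x_1\sigma(\zeta)-\int_0^\zeta sY'(s)\,ds\Big\}.
\]
The derivative of the bracket is $Y'(\zeta)\,(x_2+\lambda(\zeta)x_1-\zeta)$. So the supremum is attained at
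the unique $\zeta$ with $x_2=\zeta-\lambda(\zeta)x_1$, and
\[
 y=\nabla u^+(x)=\big(\tau_B(x_1)-\sigma(\zeta),\,Y(\zeta)\big),\qquad
 \partial_{22}u^+=\frac{n\rho}{1-\lambda'x_1}\le C .
\]
A change of variables in the coordinates $(x_1,\zeta)$ gives
\begin{equation}\label{eq:fplus}
 f^+(y)=\frac{K_B\,e^{\sigma^2/2}}{n\,\phi(Y)}\;e^{Bx_1-\sigma\tau_B(x_1)}\,(1-\lambda'x_1)\,
 \frac{\rho(\zeta+(\theta-\lambda)x_1)}{\rho(\zeta)}
\end{equation}
on the strip $\R\times Y(\R)$, and $f^+=0$ elsewhere. For fixed $\zeta$, the logarithmic derivative of
\eqref{eq:fplus} in $x_1$ is at most
\[
 B+2\theta-\sigma-k(\theta-\lambda)\zeta .
\]
If $\lambda(\zeta)<\theta/2$, then $\zeta\ge a-1$, and this is non-positive by the choice of $a$. Otherwise
$\sigma(\zeta)\ge B+2\theta$ by the choice of $N$, and it is again non-positive. Hence $f^+$ is non-increasing
in $y_1$.

Where $n\le1$ we have $\zeta>a$ and $\sigma=0$. Letting $x_1\to0$ in \eqref{eq:fplus} then gives
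$f^+\le K_B/(\eps\phi(1))\le M^+:=5/(B\eps)$. Where $n>1$, formula \eqref{eq:fplus} gives
$f^+\le Ce^{C|y_1|}$, because $x_1\le|\tau_B(x_1)|+C$. So, for small $\eps$, we have $f^+\le M^+$ on
$\{|y_1|\le c\log(1/\eps)\}$.

\smallskip
\emph{Step 2: truncation.} Let $\tilde\mu^\pm=\tilde f^\pm\gamma$ be the probability densities with
\[
 \tilde f^\pm=(1-\delta^\pm)^{-1}\min(f^\pm,M^\p m)\,\one_{\pm y_1\le1/\eps}.
\]
The functions $\tilde f^\pm$ keep the monotonicity of $f^\pm$. Under $\mu^\pm$, the variable $y_2$ is bounded,
and $y_1$ differs by a bounded amount from $\tau_B(x_1)$ or $-\tau_0(-x_1)$, which have subgaussian tails
under $\nu^\pm$. Hence $\delta^\pm\le Ce^{-c\log^2\eps}$. For small $\eps$, it follows that
$\tilde f^\pm\le2M^\pm$ and $\tilde\mu^\pm\le2\mu^\pm$. We claim that the Brenier maps $\tilde T^\pm$ from
$\nu^\pm$ to $\tilde\mu^\pm$ satisfy
\begin{equation}\label{eq:stab}
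 \|\tilde T_2^\pm-\partial_2u^\pm\|_{L^2(\nu^\pm)}\le C(\delta^\pm)^{1/4}=o(\eps^4).
\end{equation}
Drop the signs. Let $u^*$ be the Legendre transform of $u$ over its half-plane, and let
$D(x,z)=u(x)+u^*(z)-\scal{x,z}$. Testing $u^*(z)$ on the points $x+se_2$ and using $\partial_{22}u\le C$, we get
$D(x,z)\ge c\,(z_2-\partial_2u(x))^2$. The Brenier coupling minimises $\E D(X,Z)$ among all couplings of
$\nu^\pm$ and $\tilde\mu^\pm$. There is a coupling for which $Z=\nabla u(X)$, and so $D=0$, outside an event of
probability at most $\delta$. Moreover $\E D(X,Z)^2\le C$, because $|u(x)|\le C(1+|x|^2)$,
$u^*(\nabla u)=\scal{x,\nabla u}-u$, $\tilde\mu\le2\mu$, and $\mu$ has bounded fourth moments. By
Cauchy--Schwarz, the minimum is at most $C\sqrt\delta$. This proves \eqref{eq:stab}.

\smallskip
\emph{Step 3: the target measures.} Set
\[
 f_L^\pm(z)=\sup_{\eta\in\R^2}\tilde f^\pm(\eta)\exp\big(-L|\eta-z|\pm L(\eta_1-z_1)\big).
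\]
Then $\tilde f^\pm\le f_L^\pm\le2M^\pm$, and $f_L^\pm$ decreases to $\tilde f^\pm$ almost everywhere as
$L\to\infty$. Indeed, take the sign $+$ and a point $z$ off the two boundary lines of the strip, with
$\lim f_L^+(z)>0$. Near-maximisers $\eta$ satisfy $\eta_1\le1/\eps$ and $|\eta-z|-(\eta_1-z_1)\to0$. So they are
bounded and accumulate on the ray $z+[0,\infty)e_1$. At the points of this ray, $\tilde f^+$ is upper
semicontinuous and at most $\tilde f^+(z)$. The sign $-$ is symmetric.

Let $\mu_L^\pm$ be the probability densities proportional to $f_L^\pm\gamma$. They converge to $\tilde\mu^\pm$
together with all their moments, and $\mu_L^\pm\le2M^\pm\gamma$. Define
\[
 \mu_L(y)=\tfrac12\mu_L^+(y-Le_1)+\tfrac12\mu_L^-(y+Le_1).
\]
With $z=y\mp Le_1$, the ratio $\mu_L^\pm(z)/\gamma(y)$ is a constant multiple of
$\sup_\eta\tilde f^\pm(\eta)e^{\pm L\eta_1}e^{-L|\eta-z|}$, whose logarithm is $L$-Lipschitz. This property is
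preserved by sums. Thus $\mu_L=e^{-H}\gamma$ with $\Lip(H)\le L$. Moreover, for $t=\frac12\log B$,
\begin{equation}\label{eq:neck}
 \sup_{y_2}\mu_L(t/L,y_2)\le\frac{e^{-L^2/2}}{2\pi}\big(M^+e^t+M^-e^{-t}\big)
 \le\frac{2e^{-L^2/2}}{\eps\sqrt B}.
\end{equation}

\smallskip
\emph{Step 4: the limit of the Brenier maps.} Let $T_L$ be the Brenier map from $\nu$ to $\mu_L$. By (R), it is
a $C^1$ diffeomorphism. For $X\sim\nu$ we can write, on an enlarged probability space,
$T_L(X)=\varsigma_LLe_1+Z_L$, where $\varsigma_L$ is a fair sign and $Z_L\sim\mu_L^\pm$ given
$\varsigma_L=\pm1$. Let $(X,\varsigma,Z)$ be a limit in law of $(X,\varsigma_L,Z_L)$ along a subsequence.

If $(x,1,z)$ and $(x',-1,z')$ are in the support of the limit, the monotonicity of $T_L/L$ gives
$x_1\ge x_1'$. As $\varsigma$ is a fair sign, it follows that $\varsigma=\sgn X_1$. For each fixed sign, cyclical
monotonicity passes to the limit, so $Z=\tilde T^\pm(X)$ on $\{\pm X_1>0\}$. The limit is therefore unique.
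Since $Z_L$ is bounded in $L^2$, the second component $T_{L,2}$ converges weakly in $L^2(\nu^\pm)$ to
$\tilde T_2^\pm$, and $T_L/L\to(\sgn x_1,0)$ in $L^2(\nu)$.

Let $u_L$ be the convex function with $u_L(0)=0$ and $\nabla u_L=T_L-(t/L)e_1$. Then $u_L/L\to|x_1|$ locally
uniformly. Hence, for $x_2\in J=[a+1,a+2]$ and large $L$, the function $u_L(\cdot,x_2)$ has a unique minimiser
$\xi_L(x_2)$, and $\xi_L\to0$ uniformly on $J$.

\smallskip
\emph{Step 5: the stretching at the interface.} Let $g_L(x_2)=u_L(\xi_L(x_2),x_2)$. At the point $(\xi_L,x_2)$ we
have $T_{L,1}=t/L$. By the implicit function theorem, the Monge--Amp\`ere equation and \eqref{eq:neck},
\begin{equation}\label{eq:glower}
 g_L''=\frac{\det\hess u_L}{\partial_{11}u_L}\ge\frac{\eps\sqrt B\,e^{L^2/2}}{2\Lip(T_L)}\;\nu(\xi_L,x_2),
 \qquad\text{where }\nu(\xi_L,x_2)\to\phi(0)\rho(x_2).
\end{equation}
It remains to bound $g_L''$ from above on average. Let $h=\eps^3$. For $h<s<2h$ and large $L$,
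\begin{equation}\label{eq:trace}
 u_L(s,x_2)+u_L(-s,x_2)-2g_L(x_2)=2sL+\int_{-s}^s\big(|\partial_1u_L|-L\big)\,dx_1 .
\end{equation}
We have $\big||\partial_1u_L(X)|-L\big|\le|Z_L|+t/L$ and $\lim_L\E|Z_L|^2\le C$. By Cauchy--Schwarz, the last term
of \eqref{eq:trace} has norm at most $C\sqrt h$ in $L^1(J)$ for large $L$.

Fix a smooth function $\chi\ge0$, $\chi\not\equiv0$, supported in the interior of $J$. Multiply \eqref{eq:trace} by
$\chi''(x_2)$, integrate over $J$, and average over $s\in(h,2h)$. The term $2sL$ drops out, and we get
\[
 \Big|\int_Jg_L''\chi+\frac1{2h}\int_{\{h<|x_1|<2h\}}T_{L,2}(x)\,\chi'(x_2)\,dx\Big|\le C\eps^{3/2}.
\]
As $L\to\infty$, Step 4 lets us replace $T_{L,2}$ by $\tilde T_2^\pm$. By \eqref{eq:stab}, we can then replace
$\tilde T_2^\pm$ by $\partial_2u^\pm$, with an error $o(\eps)$. For $x_2\in J$ we have
$\partial_{22}u^+=\eps\rho(x_2)$ and $\partial_{22}u^-=\eps\rho(x_2+\theta x_1)$. An integration by parts in $x_2$
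therefore gives
\[
 \limsup_{L\to\infty}\int_Jg_L''\chi\le\eps\int_J\rho\chi+o(\eps)\le2\eps\int_J\rho\chi ,
\]
provided $\eps$ is small enough. Comparing with \eqref{eq:glower}, we obtain \eqref{eq:goal}. Since $B$ is
arbitrary, the proof is complete.
\end{proof}

\end{document}
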